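\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{On the accuracy of the Kac--Kubilius model for large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be any non-negative additive function, and let $P$ be the probability that the Kac--Kubilius model gives to the event $f\ge t$. We prove that the proportion of $n\le x$ with $f(n)\ge t$ is at most $(e^\gamma+o(1))P\log\log(1/P)$ as $P\to0$, uniformly in $f$, $t$ and $x$. Both the double logarithm and the constant $e^\gamma$ are best possible. For non-negative functions this removes the loss in the threshold from an inequality of Ruzsa. It is also the correct form of an inequality suggested by Radziwi\l\l, which we disprove.

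For strongly additive $f\ge 0$ we go further. The model is asymptotically exact whenever the event has little influence on the large primes, and this implies a conjecture of Ford. A corrected model bounds every large deviation both from above and from below.
\end{abstract}

\subjclass[2020]{Primary: 11N64. Secondary: 11N60, 11K65, 60F10}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f$ be an additive function. The model of Kac and Kubilius replaces a random integer $n\le x$ by
\[ M=\prod_{p\le x}p^{Z_p},\qquad \PP(Z_p=k)=p^{-k}(1-1/p)\quad(k\ge0), \]
with independent exponents $Z_p$. It predicts that
\[ D=D_f(x;t):=\frac1x\,\#\{n\le x: f(n)\ge t\}\quad\text{is close to}\quad P=P_f(x;t):=\PP(f(M)\ge t). \]
We ask how far this prediction can be trusted when $P$ is small and nothing is assumed about the regularity of $f$.

Kubilius's fundamental lemma \cite{Ku} concerns only the primes up to $x^{1/u}$. Its error term, $O(u^{-u}+x^{-1+\eps})$ in Tenenbaum's version \cite{Te99} (see also \cite{Go}), is not relative to $P$. Ruzsa \cite{Ru} obtained a relative estimate for every real additive function, namely
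\begin{equation}\label{ruzsa}
\frac1x\,\#\{n\le x:|f(n)-A|\ge T\}\ll\PP\big(|f(M)-A|\ge T/3\big).
\end{equation}
The change of threshold does no harm to fixed moments, but it destroys large deviations: a Gaussian tail $e^{-\Delta^2/2}$ becomes $e^{-\Delta^2/18}$.

Estimates at the true threshold are known for special functions. Write $t=\mu+\Delta\sigma$, where $\mu$ and $\sigma^2$ are the mean and variance of $f(M)$. Kubilius \cite{Ku} and Ma\v ciulis \cite{Ma} treated the range $\Delta=o(\sigma)$ for functions bounded on the primes. The number of prime factors from a given set was studied by Hal\'asz \cite{Ha}, Tenenbaum \cite{Te17} and Ford \cite{Fo}. Radziwi\l\l\ \cite{Ra} considered a class $\mathcal C$ of positive strongly additive functions whose values on the primes have a rapidly attained limit law with light tails. For $f\in\mathcal C$ and $1\le\Delta\ll\sigma$ he proved that $D\sim\cA(f;\Delta/\sigma)P$, with an explicit factor $\cA\le1$. This led him to suggest \cite[(2.2)]{Ra} that
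\begin{equation}\label{sugg}
D\le(1+o(1))P
\end{equation}
might hold for each fixed strongly additive $f\ge0$, uniformly in $\Delta\ge0$.

We shall see that \eqref{sugg} is false. Our main result determines exactly how much the model can underestimate a tail.

\begin{theorem}[The ``comparison theorem'']\label{main}
For every $\eps>0$ there is a $P_0>0$ with the following property. If $f\ge0$ is additive, $x\ge3$, $t\in\mathbb R$ and $0<P\le P_0$, then
\[ D\le(e^\gamma+\eps)\,P\log\log\frac1P. \]
The constant $e^\gamma$ cannot be lowered, even for strongly additive functions.
\end{theorem}

In particular $D\ll P\log\log(16/P)$ always holds, with an absolute constant. The values $f(p^k)\ge0$ are arbitrary and may depend on $x$, and $D$ may be as small as $1/x$.

\medskip
\noindent\textbf{Example.} Fix $n_0$. Put $f(p^k)=1$ if $p^k\,\|\,n_0$, and $f(p^k)=0$ otherwise. For $x=n_0$ and $t=\omega(n_0)$ we have $D=1/n_0$ and $P=\varphi(n_0)/n_0^2$. Here Theorem \ref{main} is Landau's inequality $n_0/\varphi(n_0)\le(e^\gamma+o(1))\log\log n_0$.
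\medskip

Since $\PP(M=n)=n^{-1}\prod_{p\le x}(1-1/p)$ for $n\le x$, the trivial bound is
\begin{equation}\label{triv}
D\le\sum_{n\le x,\ f(n)\ge t}\frac1n\ll P\log x.
\end{equation}
This is sharp if $f$ may change sign. Indeed, let $f$ be strongly additive with $f(p)=1$ for $p>x/2$ and $f(p)=-x$ otherwise, and take $t=1$. Then $D\asymp1/\log x$ and $P\asymp1/\log^2x$. For non-negative functions the worst case is exponentially smaller.

\begin{corollary}\label{worst}
As $x\to\infty$, the supremum of $D/P$ over all additive $f\ge0$ and all $t$ with $P>0$ is asymptotic to $e^\gamma\log\log x$.
\end{corollary}

The second part of the paper uses the same method on two further questions: when is $D\sim P$, and what should replace $P$ when it is much larger than $D$?

\section{Precise statement of results}

We begin with the examples. Let $\rho$ denote Dickman's function.

\begin{proposition}\label{examples}
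\textup{(1)} Fix $u\ge2$. Let $f(n)=\sum_{p\mid n,\,p\le y}\log p$, $x=y^u$ and $t=\log x-\sqrt{\log x}$. As $y\to\infty$,
\[ D\ge\rho(u)+o(1),\qquad P\longrightarrow P_u:=e^{-\gamma}\int_u^\infty\rho(v)\,dv. \]
Moreover $\rho(u)\sim e^\gamma P_u\log\log(1/P_u)$ as $u\to\infty$.

\textup{(2)} There is a fixed strongly additive $f$ with $0\le f(p)\le1$ and $\sigma\to\infty$ such that $\limsup_{x\to\infty}\sup_{\Delta\ge0}D/P=\infty$.
\end{proposition}

Part (1) gives the last assertion of Theorem \ref{main}. Part (2) shows that \eqref{sugg} fails even for a function that obeys the Erd\H os--Kac theorem.

Radziwi\l\l\ \cite{Ra} asked how generally the relation $D\sim P$ holds, and attributed its failure to the large primes. The next theorem confirms this explanation for every strongly additive $f\ge0$. Put
\[ g_p:=p\cdot\PP\big(p\text{ divides }M\ \big|\ f(M)\ge t\big),\qquad \delta^2:=\frac1{\log x}\sum_{p\le x}(g_p-1)^2\,\frac{\log p}p. \]
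Thus $g_p$ is the factor by which the event raises the chance of seeing $p$. The number $\delta$ is computed entirely within the model.

\begin{theorem}\label{exact}
Let $f\ge0$ be strongly additive, $x\ge3$ and $P>0$. Then $D\ll P\log(2+\delta)$. If $\delta\le1$, then
\[ D=P\cdot\Big(1+O\Big(\Big(\delta+\frac1{\log x}\Big)^{1/5}\Big)\Big). \]
The implied constants are absolute.
\end{theorem}

\noindent\textbf{Remark.} We always have
\begin{equation}\label{gp}
1\le g_p\le P_f(x;t-f(p))/P_f(x;t).
\end{equation}
So if $f(p)\le b$ for all $p\le x$, then $P_f(x;t-b)\sim P_f(x;t)$ implies $D\sim P$, whatever the size of $t$. We do not claim that the condition $\delta\to0$ is necessary for $D\sim P$.

\begin{corollary}\label{ford}
Let $f\ge0$ be strongly additive, possibly depending on $x$. Suppose that $\sigma\to\infty$ and that, for each fixed $A>0$,
\begin{equation}\label{moments}
\sum_{p\le x}\frac{f(p)^2e^{Af(p)}}p\ll_A\sigma^2,\qquad\sum_{p\le x}e^{Af(p)}\,\frac{\log p}p\ll_A\log x.
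\end{equation}
Then $D\sim P$ for $0\le\Delta=o(\sigma)$. If also $\sum_{p\le x,\,f(p)\ne0}(\log p)/p=o(\log x)$, then $D\sim P$ uniformly for $0\le\Delta\le C\sigma$, for any fixed $C$.
\end{corollary}

The first assertion extends \cite[Theorem 2.1]{Ra} to functions with no limit law on the primes. The second applies to any $f\in\mathcal C$ truncated to the primes $p\le y$, provided that $y\to\infty$ and $\log x/\log y\to\infty$. It therefore proves the conjecture of Ford recorded in \cite[Conjecture 2.3]{Ra}.

Far out in the tail, $P$ overestimates $D$ because $M$ is allowed to exceed $x$. This is essentially the only reason. Put
\[ \Pi(z):=\PP\big(M\text{ has a divisor }d\le z\text{ with }f(d)\ge t\big). \]

\begin{theorem}\label{two}
Fix $0<\eta\le1$. For every strongly additive $f\ge0$, every $x\ge3$ and every $t$,
\[ \Pi(x^{1-\eta})\ll_\eta D\ll_\eta\Pi(x^{1+\eta})\log\log\frac{16}{\Pi(x^{1+\eta})}, \]
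where the right side is read as $0$ if $\Pi(x^{1+\eta})=0$.
\end{theorem}

No generating function is available in this generality, and the proofs are combinatorial. We rank the primes by a height that mixes their size with the value of $f$. An integer $n\approx x$ with $f(n)\ge t$ may be multiplied by any primes higher than its own prime factors, and this gives disjoint events in the model. For the usual order of the primes, this step is Erd\H os's argument for primitive sets \cite{Er}. It is not enough here, because the integers $n\approx x$ have little logarithmic measure. We therefore first spread them out, by exchanging one prime factor for another on which $f$ is at least as large.

This exchange is a weighted form of the shifting operation of extremal set theory. Selecting a prime factor $p$ with weight $\log p$ is the classical device of Chebyshev and Wirsing; see \cite{Fo} and \cite{ABL} for recent uses.

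\medskip
\noindent\textbf{Plan of the paper.} The main tool is the switching lemma of Section \ref{prelim}. Section \ref{sharp} proves the inequality of Theorem \ref{main}, and Section \ref{ex} gives the examples. Sections \ref{asym} and \ref{twosided} prove Theorems \ref{exact} and \ref{two}.

\section{Notation}

The letters $p,q$ denote primes not exceeding $x$. We call $p$ a \emph{simple} factor of $n$ if $p\,\|\,n$. For sets of primes $\cA$ and $\cQ$ we write
\begin{align*}
L&:=\log x,\qquad H:=\{n\ge1:f(n)\ge t\},\\
m(\cA)&:=\textstyle\sum_{p\in\cA}(\log p)/p,\quad\text{the \emph{mass} of }\cA,\\
V(\cA)&:=\textstyle\prod_{p\in\cA}(1-1/p)^{-1},\\
\omega(n;\cA)&:=\text{the number of simple factors of $n$ in $\cA$},\\
n[\cQ]&:=n\text{ with its simple factors outside $\cQ$ removed},\\
\kappa(n)&:=\textstyle\sum_{p>w,\ p^2\mid n}1/p,\quad\text{where $w$ is a large parameter}.
\end{align*}
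Fix a total order $\preceq$ on the primes such that $q\preceq p$ implies $f(q)\ge f(p)$. The proof of Theorem \ref{main} uses only two properties of $H$.
\begin{enumerate}
\item[(H1)] If $n\in H$ and $(n,k)=1$, then $nk\in H$. In particular $M[\cQ]\in H$ implies $M\in H$.
\item[(H2)] If $n\in H$, $p\,\|\,n$, $q\nmid n/p$ and $q\preceq p$, then $nq/p\in H$.
\end{enumerate}
We use Mertens's estimates and the prime number theorem without comment.

\section{Preliminary lemmata}\label{prelim}

\subsection{The height of a prime}
Let $0<\eta\le1$. We take $\eta=1$ except in Section \ref{twosided}, and implied constants may depend on $\eta$. Let $w$ be large and put $b_j=(1+\eta)^j\log w$. For $j\ge1$ define the \emph{block} $B_j=\{p:b_{j-1}<\log p\le b_j\}$. For $p\in B_j$ let
\[ \ell(p):=m\{q\in B_j:q\preceq p\},\qquad h(p):=\ell(p)^2/b_j, \]
and let $h(p)=0$ for $p\le w$. We call $h(p)$ the \emph{height} of $p$. Since $\ell(p)\le b_j/2+O(1)$, we have $h(p)\le\ell(p)$ and $h(p)\le b_j/2<\log p$. Put
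\[ \cP(s):=\{p:h(p)\le s\},\qquad\cL(s):=\cP(s)\setminus\cP(s/4). \]
Given a power of $4$, denoted $s_0$, the \emph{level} $s^*(n)$ of $n\le x$ is the least power of $4$, $s\ge s_0$, for which $n=n[\cP(s)]$. If $s^*(n)>s_0$, then $n$ has a simple factor in $\cL(s^*(n))$.

\begin{lemma}\label{height}
For all $s,z>0$,
\[ \sum_{\substack{p\in\cP(s),\ p>w\\ \log p>z}}\frac1p\ll\sqrt{\frac sz},\qquad\sum_{\substack{p\in\cP(s),\ p>w\\ \log p\le z}}\frac{\log p}p\ll\sqrt{sz}. \]
Hence $V(\cP(s))\ll s+\log w$, $\ m(\cP(s))\ll\log w+\sqrt{sL}$, and $\sum_{p\in\cL(s)}1/p\ll1$.
\end{lemma}

\begin{proof}
We have $m(\cP(s)\cap B_j)\le\sqrt{sb_j}$. Summing over $j$ gives the first two bounds. For the others take $z=s+\log w$, $z=L$ and $z=s/4$ respectively.
\end{proof}

\begin{lemma}\label{prefix}
Let $\cQ$ contain all $p\le w$. Let $a$ have no prime factor above $x$, and suppose that $a=a[\cQ]$ and $\kappa(a)\le1$. Then
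\[ \PP(M[\cQ]=a)=\frac{\exp(O(\kappa(a)+1/w))}{aV(\cQ)}. \]
Given this event, the primes $p\notin\cQ$ with $p\nmid a$ divide $M$ independently, with probabilities $1/(p+1)$.
\end{lemma}

\begin{proof}
The event prescribes $Z_p$ when $p\in\cQ$ or $p\mid a$. For every other $p$ it says that $Z_p\le1$, which has probability $1-p^{-2}$.
\end{proof}

\begin{lemma}\label{low}
The number of $n\le x$ with $n=n[\cP(s)]$ is $\ll x(\log w+\sqrt{sL})/L$.
\end{lemma}

\begin{proof}
We have $\sum_{n\le x}\log n[\cQ]\ll x(m(\cQ)+1)$ for any $\cQ$. By Lemma \ref{height} this bounds the number of such $n>\sqrt x$. The remaining $n$ are negligible.
\end{proof}

\subsection{Two rearrangement inequalities}

\begin{lemma}\label{rearr}
Uniformly over finite sets $\cA$ of primes, $V(\cA)\le e^\gamma m(\cA)+O(1)$ and
\[ \sum_{p\in\cA,\ p\le X}\log p\le X\big(1-e^{-m(\cA)}+o(1)\big)\qquad(X\to\infty). \]
\end{lemma}

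\begin{proof}
The ratio of $-\log(1-1/p)$ to $(\log p)/p$ decreases with $p$. So $V(\cA)\le\prod_{p\le z}(1-1/p)^{-1}$, where $z\ge2$ is least such that the primes up to $z$ have mass at least $m(\cA)$. As $\log z=m(\cA)+O(1)$, the first claim follows.

For the second put $Y=Xe^{-m(\cA)}$, and use $p\le Y+\max(p-Y,0)$. The sum is at most
\[ Ym(\cA)+\sum_{Y<p\le X}\Big(1-\frac Yp\Big)\log p=Ym(\cA)+\int_Y^X\Big(1-\frac Yv\Big)dv+o(X)=X-Y+o(X).\qedhere \]
\end{proof}

\subsection{A switching lemma}
Let $R\ge64$, $T\ge1$ and $G,\vartheta>0$. In this subsection $s$ runs through a finite set of powers of $4$, each at least $(\log w)/R$.

\begin{lemma}\label{switch}
For each $s$ let $\psi_s\ge0$ be a function on the primes, and put $\Phi_s(n)=\sum_{p\|n}\psi_s(p)$. Let $\cN_s$ be a set of integers $n\le x$ with $n=n[\cP(Rs)]$, $\kappa(n)\le1$ and $\Phi_s(n)>0$. Suppose that each $n\in\cN_s$ has some simple factors, called \emph{movable}, with the following properties.
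\begin{enumerate}
\item They contribute at least $\Phi_s(n)/T$ to $\Phi_s(n)$, and each satisfies $\sqrt{s/\log p}\le\vartheta$.
\item Each movable $p$ has a set $\cT(n,p)$ of \emph{targets} $q$. These satisfy $q\nmid n/p$, $\ s/R<h(q)\le Rs$, $\ \psi_s(q)\le\psi_s(p)$, and
\[ \sum_{q\in\cT(n,p)}\frac{\psi_s(q)}q\ge G\,\psi_s(p)\sqrt{\frac s{\log p}}. \]
\end{enumerate}
Let $\cN_s'$ be the set of all resulting integers $nq/p$. Then
\[ \frac1x\sum_s|\cN_s|\ll\frac{T\vartheta R\log R}G\cdot\PP\big(M[\cP(Rs)]\in\cN_s'\text{ for some }s\big). \]
\end{lemma}

If $\cN_s\subset H$ and all targets satisfy $q\preceq p$, then the last probability is at most $P$, by (H1) and (H2).

\begin{proof}
It suffices to count the $n\in(X/2,X]$ with $X$ in place of $x$ on the left, and then to sum over $X=x/2^i$. For a given $s$, the number of these $n$ is at most
\[ T\sum_r\sum_p\frac{\psi_s(p)}{\Phi_s(rp)}, \]
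where $p$ is a movable factor of $rp\in\cN_s\cap(X/2,X]$. Given $s$ and $r$, let $p_r$ be a prime that gives the largest term. There are $\ll X/(r\log p_r)$ terms, by Chebyshev's bound. We apply (2) to $p_r$, noting that $\Phi_s(rq)\le\Phi_s(rp_r)$ for each target $q$, and omit the targets with $\psi_s(q)=0$. The count is then
\[ \ll\frac{TX}G\sum_r\sum_{q\in\cT(rp_r,p_r)}\frac1{\sqrt{s\log p_r}}\cdot\frac{\psi_s(q)}{\Phi_s(rq)}\cdot\frac1{rq}. \]
By Lemmas \ref{height} and \ref{prefix}, $1/(rq)\ll Rs\,\PP(M[\cP(Rs)]=rq)$. Summing over $s$ we obtain the bound $\ll(TXR/G)\,\EE\,U$, where
\[ U:=\sum_s\sum_r\sum_{q\in\cT(rp_r,p_r)}\sqrt{\frac s{\log p_r}}\cdot\frac{\psi_s(q)}{\Phi_s(rq)}\cdot\mathbf 1\big(M[\cP(Rs)]=rq\big). \]
Now $U$ vanishes outside the event in the statement. So it remains to show that $U\ll\vartheta\log R$ for every value of $M$.

Fix $M$. For each $s$ the product $rq$ is fixed and $q$ is a simple factor of it, so the ratios $\psi_s(q)/\Phi_s(rq)$ add up to at most $1$. Thus each $s$ contributes at most $\vartheta$.

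Let $s_2$ be the largest $s$ that contributes, say through $r_2,q_2,p_2$. Suppose that some $s_1\le s_2/R^2$ contributes through $r_1,q_1,p_1$. The prime $q_2$ is a simple factor of $M$ of height above $Rs_1$. Hence $r_1q_1=M[\cP(Rs_1)]$ divides $r_2$, and
\[ 2r_1p_2\le r_2p_2\le X<2r_1p_1. \]
Therefore $p_1>p_2$, and $s_1$ contributes at most $\vartheta\sqrt{s_1/s_2}$. These bounds add up to $O(\vartheta)$, and only $O(\log R)$ other values of $s$ remain.
\end{proof}

The next lemma applies this to exchanges inside a block.

\begin{lemma}\label{block}
Let $K\ge2$ and $A\ge1/4$. For each $s$ let $\cN_s$ be a set of integers $n\le x$ such that
\begin{enumerate}
\item $n=n[\cP(s)]$, and $n$ has a simple factor $p\in\cL(s)$ with $\log p>As$;
\item $n$ has at most $2^K$ prime factors of height above $s/64$, and their mass is at most $\sqrt{s\log w}/(8K)$;
\item $\kappa(n)\le1$.
\end{enumerate}
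Let $\cN_s'$ consist of the integers $nq/p$ with $n\in\cN_s$, $p\,\|\,n$, $q\nmid n/p$ and $q\preceq p$, where $p$ and $q$ lie in the same block and have height above $s/64$. Then
\[ \frac1x\sum_s|\cN_s|\ll\frac{KR\log R}{\sqrt A}\cdot\PP\big(M[\cP(Rs)]\in\cN_s'\text{ for some }s\big). \]
\end{lemma}

For $A=1/4$ the condition $\log p>As$ holds automatically.

\begin{proof}
Put $\psi_s(p)=h(p)^{K/2}$ if $s/64<h(p)\le s$ and $p$ lies in a block $B_j$ with $b_j>As$. Put $\psi_s(p)=0$ otherwise. A simple factor is movable if $\psi_s(p)>0$ and $h(p)>s/16$. The other factors weigh at most $2^K(s/16)^{K/2}=(s/4)^{K/2}$ in total, which is less than the weight of the prime in (1). So we may take $T=2$ and $\vartheta=\sqrt{2/A}$.

Let $p\in B_j$ be movable. The primes $q\in B_j$ with $(1-1/K)\ell(p)<\ell(q)\le\ell(p)$ have mass at least $\ell(p)/K\ge\sqrt{sb_j}/(4K)$. They satisfy $q\preceq p$, $\ s/64<h(q)\le s$ and $\psi_s(p)/4\le\psi_s(q)\le\psi_s(p)$. The targets are those which do not divide $n/p$. By (2) they have mass at least $\sqrt{sb_j}/(8K)$. Since $\log q\le b_j\le2\log p$, Lemma \ref{switch} applies with $G=1/(46K)$.
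\end{proof}

\section{The ``comparison theorem''}\label{sharp}

Fix a small $\eps>0$. We let $P\to0$, and every $o(1)$ in this section is uniform in all other variables. Dependence of implied constants on $\eps$ is indicated. Put
\[ N=\lceil40\log(1/P)\rceil,\quad w=N^{1+\eps},\quad T=\frac{\log N}{\sqrt{\log\log N}},\quad\beta=\Big\lceil\frac{3\log N}{\log\log N}\Big\rceil. \]
Note that $\beta=o(T)$ and $T=o(\log N)$. Let $s_0$ be the least power of $4$ with $s_0\ge\max(\eps\log w,P^2L)$. We shall prove that
\begin{equation}\label{goal}
D\le(1+O(\sqrt\eps))\,e^\gamma P\log N.
\end{equation}
This suffices, since $\log N\sim\log\log(1/P)$.

\subsection{Regular integers}\label{regular}
Call $n$ \emph{regular} if it has fewer than $N$ prime factors with $\log p>P^3L$, and if $p^2\mid n$ for fewer than $N$ primes. The primes with $\log p>P^3L$ have reciprocal sum at most $4\log(1/P)$. So the proportion of irregular $n\le x$ is at most $((4\log(1/P))^N+1)/N!\ll P$.

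If $n$ is regular then $\kappa(n)=o(1)$. Moreover, its prime factors $q>w$ with $\log q>P^3L$ have mass at most $N(\log w)/w=o(1)$. All targets used below satisfy $q>w$ and $\log q\gg_\eps s_0\ge P^2L$. Discarding those which divide $n$ therefore costs only mass $o(1)$.

\subsection{Sparse integers}
For a power of $4$, $s\ge s_0$, define the \emph{window}
\[ W(s):=\{p:\max(\log w,\eps s)<\log p\le8s/\eps^4\}. \]
For $p\in W(s)$ let $\lambda(p)=m\{q\in W(s):q\preceq p\}$. The window splits into $O(\eps^{-5})$ \emph{cells}
\[ C_i(s):=\{p\in W(s):(i-1)\eps s<\lambda(p)\le i\eps s\},\qquad i\ge1. \]
Let $n\in H\cap[1,x]$ be regular, of level $s^*>s_0$. We call $n$ \emph{sparse} if at least one of the following holds.
\begin{enumerate}
\item[(S1)] $\omega(n;\cL(s^*/4))\le T$.
\item[(S2)] $n$ has a simple factor $p\in\cL(s^*)$ with $\log p>s^*/\eps^4$.
\item[(S3)] For some $s\in\{s^*,s^*/4\}$ and $i\ge2$ we have $\omega(n;C_i(s))\ge1$ and $\omega(n;C_{i-1}(s))\le T$.
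\end{enumerate}

\begin{lemma}\label{sparse}
The number of sparse integers is $\ll\eps\log(1/\eps)\,xP\log N$.
\end{lemma}

\begin{proof}
In each case we sort the integers by their level $s^*$. For (S2), apply Lemma \ref{block} with $A=\eps^{-4}$, $R=1/\eps$ and $2^K=N$. This gives the stated bound.

For (S1), let $\psi_{s^*}$ be the indicator function of $\cL(s^*)\cup\cL(s^*/4)$. The movable factors are those in $\cL(s^*)$. The targets of such a $p\in B_j$ are the primes of $B_j\cap\cL(s^*/4)$ not dividing $n$. They precede $p$, and their mass is $\sqrt{s^*b_j}/4+o(1)$. Lemma \ref{switch} applies with $R=1/\eps$, $\vartheta=2$, $G\gg1$, and $T+1$ in place of $T$. It gives $O_\eps(xPT)$ integers.

For (S3), treat each $i$ and each of the two values of $s/s^*$ separately. Take $R=\eps^{-7}$, and let $\psi_{s^*}$ be the indicator function of $C_{i-1}(s)\cup C_i(s)$. The movable factors are those in $C_i(s)$. The targets are the $q\in C_{i-1}(s)$ with $q\nmid n$ and $h(q)>s^*/R$. They precede every movable factor and satisfy $h(q)\le\log q\le Rs^*$. The cell $C_{i-1}(s)$ has mass $\eps s+o(1)$. By Lemma \ref{height}, the condition on $h(q)$ removes mass $O(\eps^{3/2}s)$. So the targets have reciprocal sum $\gg_\eps1$, and Lemma \ref{switch} applies with $G\gg_\eps1$ and $\vartheta\ll_\eps1$. We again get $O_\eps(xPT)=o(xP\log N)$ integers.
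\end{proof}

\subsection{The type of an integer}
Call $n\in H\cap[1,x]$ \emph{dense} if it is regular and not sparse. To a dense $n$ of level $s^*>s_0$ we attach the $O_\eps(1)$ numbers $\omega(n;\cA)$, where $\cA$ is $\cL(s)$ or a cell of $W(s)$, and $s\in\{s^*,s^*/4\}$. Only $O_\eps(\beta)=o(T)$ integers lie within distance $\beta+1$ of one of these numbers. By averaging we can fix an integer $\tau\in[T/2,T]$ that is so placed for only $o(xD)$ dense integers. We discard these, and call all other dense integers \emph{good}.

Let $n$ be any integer with no prime factor above $x$. A set $\cA$ is \emph{heavy} for $n$ if $\omega(n;\cA)\ge\tau$. Consider the powers of $4$, $s>s_0$, for which $\cL(s)$ is heavy. If there are none, $n$ has \emph{type} $0$. Otherwise $n$ has \emph{type} $(s,k)$, where $s$ is the largest of them and $C_k(s)$ is the last heavy cell of $W(s)$. We put $k=0$ if no cell is heavy.

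We claim that for each type,
\begin{equation}\label{pertype}
\frac1x\,\#\{\text{good $n$ of this type}\}\le(1+O(\sqrt\eps))\,e^\gamma\log w\cdot\PP(M\in H,\ M\text{ has this type}).
\end{equation}
The events on the right are disjoint. Summing \eqref{pertype}, and adding the irregular, sparse and discarded integers, gives \eqref{goal}.

To prove the claim we need to know that extra primes rarely change the type. There are $O_\eps(N)$ non-empty sets $\cL(s)$ and $W(s)$ with $s>s_0$, and each has reciprocal sum $O_\eps(1)$. Also $\beta!=N^{3+o(1)}$. Hence, for $a$ and $\cQ$ as in Lemma \ref{prefix},
\begin{equation}\label{stable}
\PP\big(M/a\text{ has at most $\beta$ prime factors in each of these sets}\ \big|\ M[\cQ]=a\big)=1-o(1).
\end{equation}

A good $n$ of type $0$ has level at most $4s_0$, because (S1) fails. Put $\cQ=\cP(4s_0)$, so that $n=n[\cQ]$. Suppose first that $P^2L\le\eps\log w$. Then $V(\cQ)\le(1+O(\sqrt\eps))e^\gamma\log w$ by Lemma \ref{height}. By \eqref{stable}, given $M[\cQ]=n$, the integer $M$ has type $0$ with probability $1-o(1)$. Now \eqref{pertype} follows from $1/x\le1/n$ and Lemma \ref{prefix}. If instead $P^2L>\eps\log w$, then Lemma \ref{low} shows that there are only $O_\eps(xP)$ good integers of type $0$. These are negligible in \eqref{goal}, and we do not need \eqref{pertype} for them.

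\subsection{The sharp switching}
Let $\cG$ be the set of good integers of type $(s,k)$, and suppose that it is not empty. Take $n\in\cG$. Since (S1) fails, $s\in\{s^*,s^*/4\}$. Since (S3) fails, all simple factors of $n$ in $W(s)$ lie in
\[ W':=C_1(s)\cup\dots\cup C_{k+1}(s). \]
Let $p\in\cL(s^*)$ be a simple factor of $n$. Since (S2) fails, the whole block of $p$ lies in $W(s)$. Thus $(k+1)\eps s\ge\lambda(p)\ge\ell(p)\ge h(p)>s/4$. It follows that
\[ z:=(k-1)\eps s\ge s/5,\qquad\theta:=\frac{\log w}z\le\frac5\eps. \]
Moreover $n=n[\cQ]$, where
\[ \cQ:=\{p:\log p\le\max(\log w,\eps s)\}\ \cup\ W'\ \cup\ \{p\in\cP(4s):\log p>8s/\eps^4\}. \]
The first two parts have total mass at most $\log w+z+3\eps s+O(1)$. The third has reciprocal sum $O(\eps^2)$, by Lemma \ref{height}. So Lemma \ref{rearr} gives
\begin{equation}\label{VQ}
V(\cQ)\le(1+O(\eps))\,e^\gamma(\log w+z).
\end{equation}

For $p\in W'$ put $\psi(p)=\exp(\theta\min(\lambda(p),z))$. Then $1\le\psi\le w$, and $\psi=w$ on $C_k(s)$. Let
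\[ \Phi(n):=\sum_{p\|n,\ p\in W'}\psi(p)\log p. \]
For $n\in\cG$ the cell $C_k(s)$ is heavy, so $\Phi(n)\ge\tau w\eps s$. A single term is at most $8ws/\eps^4=o(\Phi(n))$. Hence removing or exchanging one prime changes $\Phi(n)$ by a factor $1+o(1)$. The terms with $\psi(p)\le N^{\eps/2}$ contribute $O_\eps(N^{1+\eps/2}s)=o(\Phi(n))$. Therefore
\begin{equation}\label{count}
|\cG|\le(1+o(1))\sum_r\frac1{\Phi(r)}\sum_p\psi(p)\log p,
\end{equation}
where $p\in W'$, $p\nmid r$, $rp\in\cG$ and $\psi(p)>N^{\eps/2}$.

Fix an $r$ that occurs here, and let $p_r$ be the last of its primes $p$ in the order $\preceq$. Put $\Psi=\psi(p_r)$ and $c=\max(\lambda(p_r)-z,0)$. For $0<v<\Psi$ let $\cA_v=\{p\in W':p\preceq p_r,\ \psi(p)>v\}$. If $v\ge1$, then
\[ m(\cA_v)=c+\theta^{-1}\log(\Psi/v)+o(1), \]
and for $v<1$ the right side is an upper bound. Integrate the second inequality of Lemma \ref{rearr} over $v$, with $X=x/r>w$. The inner sum in \eqref{count} is then at most
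\[ \frac{x\Psi}r\Big(1-\frac{\theta e^{-c}}{1+\theta}+o(1)\Big)\le(1+o(1))\,\frac{x\Psi}r\cdot\frac{1+c\theta}{1+\theta}. \]
On the other hand $\Psi\to\infty$, and the primes of $W'$ dividing $r$ have mass $o(1)$. So
\[ \sum_{q\in W',\ q\preceq p_r,\ q\nmid r}\frac{\psi(q)\log q}q\ge\int_1^\Psi m(\cA_v)\,dv-o(\Psi)=(1-o(1))\,\Psi\,\frac{1+c\theta}\theta. \]
Inserting these two estimates into \eqref{count}, we find that
\[ \frac{|\cG|}x\le(1+o(1))\,\frac\theta{1+\theta}\sum_r\sum_q\frac1{rq}\cdot\frac{\psi(q)\log q}{\Phi(rq)}\le(1+o(1))\,\frac{\log w}{\log w+z}\sum_{a\in\cG'}\frac1a. \]
Here $\cG'$ is the set of products $a=rq$ that occur, and we used that the weights $\psi(q)\log q$ with $q\,\|\,a$ add up to $\Phi(a)$. By (H2) we have $\cG'\subset H$. Each $a\in\cG'$ satisfies $a=a[\cQ]$ and $\kappa(a)=o(1)$. So Lemma \ref{prefix} and \eqref{VQ} give
\[ |\cG|/x\le(1+O(\eps))\,e^\gamma\log w\cdot\PP(M[\cQ]\in\cG'). \]

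Finally, suppose that $M[\cQ]=a=rq$ and that the event in \eqref{stable} occurs. Compare $M$ with the good integer $n=rp_r$. Their numbers of simple factors differ by at most $\beta+1$ in each $\cL(s')$ with $s'>s_0$, and in each cell of $W(s)$. For $s'>s^*(n)$ the set $\cL(s')$ is not heavy for $M$, since $\beta+1<\tau$. By the choice of $\tau$, each of the sets $\cL(s^*(n))$, $\cL(s)$ and $C_i(s)$ is heavy for $M$ exactly when it is heavy for $n$. So $M$ has type $(s,k)$. This proves \eqref{pertype}, and with it the inequality of Theorem \ref{main}. \qed

\section{Extremal examples}\label{ex}

\begin{proof}[Proof of Proposition \ref{examples}]
We use three classical facts \cite[Chapter III.5]{Te}. For fixed $u$, the proportion of $n\le y^u$ with no prime factor above $y$ tends to $\rho(u)$. The probability density $e^{-\gamma}\rho$ has Laplace transform $\exp(-\int_0^1(1-e^{-sv})\,dv/v)$. Finally, $-\rho'(u)/\rho(u)\sim\log u$ as $u\to\infty$.

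(1) All but $o(x)$ integers $n\le x$ satisfy $\sum_{p\mid n}\log p\ge L-\sqrt L$. So $D\ge\rho(u)+o(1)$. For fixed $s\ge0$,
\[ \EE\,e^{-sf(M)/\log y}=\prod_{p\le y}\Big(1-\frac{1-p^{-s/\log y}}p\Big)\longrightarrow\exp\Big(-\int_0^1\frac{1-e^{-sv}}v\,dv\Big). \]
Hence $P\to P_u$. The third fact gives $P_u\sim e^{-\gamma}\rho(u)/\log u$ and $\log(1/P_u)\sim u\log u$, and the claim follows.

(2) We construct $f$ in stages, starting from $x_1=1$. Suppose that $k\ge2$ and that $f$ is defined on the primes up to $x_{k-1}$. Choose $v$ so that the primes in $(x_{k-1},v]$ have reciprocal sum at least $1$, and put $f=1$ on them. Let $Q$ be the product of the primes $p\le v$ with $f(p)>0$.

Take $y$ very large and $x_k=y^k$. Put $f(p)=\alpha\log p$ on $(v,y]$ and $f(p)=0$ on $(y,x_k]$. Here $\alpha>0$ is so small that $\alpha\sum_{p\le y}\log p<\min_{p\mid Q}f(p)$. Take $x=x_k$ and $t=f(Q)+\alpha(L-\sqrt L)$, which exceeds $\mu$. For integers with no prime factor above $x$, we have $f(n)\ge t$ if and only if $Q\mid n$ and $\sum_{p\mid n,\ v<p\le y}\log p\ge L-\sqrt L$.

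As in (1), we get $D\ge(\rho(k)+o(1))/Q$ and $P\to P_k/Q$ when $y\to\infty$. So $y$ can be chosen with $D/P\gg\log k$. The resulting function has $0\le f(p)\le1$ and $\sigma\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{worst}]
If $D>0$, then $P\gg1/(xL)$ by \eqref{triv}. So the upper bound follows from Theorem \ref{main}. For the lower bound, let $Q$ be the largest primorial up to $\sqrt x$, and let $n_0$ be the largest multiple of $Q$ up to $x$. The example of the introduction has $D\ge1/x$ and $P=\varphi(n_0)/n_0^2$. Hence $D/P\ge(1+o(1))Q/\varphi(Q)\sim e^\gamma\log\log x$.
\end{proof}

\section{When the model is exact -- Theorem \ref{exact} and Corollary \ref{ford}}\label{asym}

By \eqref{triv} we may assume that $x$ is large. The integers $n\le\sqrt x$ contribute $O(PL/\sqrt x)$ to $D$, again by \eqref{triv}, and we ignore them.

\subsection{The upper bound}
Since $f$ is strongly additive, the event $M\in H$ depends only on which primes divide $M$. So for any set $\cQ$, the Cauchy--Schwarz inequality gives
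\begin{equation}\label{size}
\EE\big(\log M[\cQ]\ \big|\ M\in H\big)\ll\sum_{p\in\cQ}\frac{g_p\log p}p+\sum_p\frac{g_p\log p}{p^2}\ll m(\cQ)+1+\delta\sqrt{L(m(\cQ)+1)}.
\end{equation}
Take $w=L^2$, and let $s_0$ be the least power of $4$ with $s_0\ge\log w$. For every $n\le x$, the prime factors above $w$ have mass at most $1/L$. At most $64L/s$ of them have height above $s/64$. So Lemma \ref{block} applies to the integers of level $s>s_0$ with $A=1/4$, $R=64$ and any $K$ satisfying $256L/s\le2^K\le256L$.

Let $\cN_s$ be the set of $n\in H\cap(\sqrt x,x]$ of level $s$. Every element $nq/p$ of $\cN_s'$ exceeds $x^{1/4}$, because $q>\sqrt p$. Apply Lemma \ref{block} to the single level $s$, and then Markov's inequality with \eqref{size} and Lemma \ref{height}. This gives
\begin{equation}\label{onelevel}
\frac{|\cN_s|}x\ll P\log\frac{256L}s\cdot\min\Big(1,\ \Big(\frac sL\Big)^{1/2}+\delta\Big(\frac sL\Big)^{1/4}\Big).
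\end{equation}
The same bound holds for $s=s_0$. In that case we use $1/x\le1/n$ and Lemma \ref{prefix} in place of Lemma \ref{block}, noting that $V(\cP(s_0))\ll\log w\ll\log(L/s_0)$. Summing \eqref{onelevel}, we get for $v\ge2$
\begin{equation}\label{lowlevels}
\frac1x\sum_{s\le L/v}|\cN_s|\ll(v^{-1/2}+\delta v^{-1/4})\,P\log v.
\end{equation}

Choose $v=\min(L,(2+\delta)^4)$. The sum in \eqref{lowlevels} is then either empty or $O(P\log v)$. The level $s_0$, if it exceeds $L/v$, contributes $O(P\log v)$ by \eqref{onelevel}. All other levels together contribute $O(P\log v)$, by one application of Lemma \ref{block} with $2^K=256v$. Hence $D\ll P\log(2+\delta)$.

\subsection{The asymptotic formula}
Put $\delta_1=\delta+1/L$. By the upper bound we may assume that $\delta_1$ is small. Let $u=\delta_1^{-1/2}\le\sqrt L$ and $y=x^{1/u}$. Write $n_y$ for the largest divisor of $n$ with no prime factor above $y$, and define
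\[ H_0:=\{n:f(n_y)\ge t,\ n_y\le\sqrt x\}\subset H. \]
For $X\ge\sqrt x$, the fundamental lemma of the sieve \cite[Chapter I.4]{Te} shows that $(1+O(1/u))X\prod_{p\le y}(1-1/p)$ integers up to $X$ have no prime factor up to $y$. Summing over the possible values of $n_y$ gives
\begin{equation}\label{H0}
\frac1x\,\#(H_0\cap[1,x])=(1+O(1/u))\,\PP(M\in H_0).
\end{equation}

Next we show that
\begin{equation}\label{rest}
\PP(M\in H\setminus H_0)\ll\delta_1^{1/4}P.
\end{equation}
By \eqref{size}, $\PP(M\in H,\ M_y>\sqrt x)\ll(1/u+\delta)P$. Let $\phi=\PP(M\in H\mid M_y)$. The event $M\in H$ is increasing, so it is decided by the prime $p$ with probability $(g_p-1)P/(1-1/p)$. The Efron--Stein inequality \cite{ES} bounds a variance by the sum of the mean variances in the separate coordinates. Applying it conditionally on $M_y$, and then using Cauchy--Schwarz, we get
\[ \EE\,\phi(1-\phi)\le P\sum_{p>y}\frac{g_p-1}p\ll P\delta\sqrt u. \]
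If $f(M_y)<t$, then $1-\phi\ge\prod_{y<p\le x}(1-1/p)\gg1/u$. So $\PP(f(M_y)<t\le f(M))\ll P\delta u^{3/2}$, and \eqref{rest} follows.

It remains to count the $n\le x$ in $H\setminus H_0$. By \eqref{lowlevels}, those of level at most $64\log y$ contribute $O(\delta_1^{1/4}P\log u)$ to $D$. To the others we apply Lemma \ref{block} with $2^K=256u$. The exchanged primes have height above $\log y$, so both exceed $y$. Also $\cP(64s)$ contains every $p\le y$. Thus $M[\cP(64s)]=nq/p$ implies $M_y=n_y$, and so $M\in H\setminus H_0$. By \eqref{rest}, these integers also contribute $O(\delta_1^{1/4}P\log u)$. Together with \eqref{H0} and \eqref{rest}, this proves Theorem \ref{exact}. \qed

\subsection{Proof of Corollary \ref{ford}}
Let $S=f(M)$, $\ 0\le\Delta\le C\sigma$ and $\xi=(1+\Delta)/\sigma$. For $0\le\theta\le2C$ let $\PP_\theta$ be the probability measure with density proportional to $e^{\theta S}$. Under $\PP_\theta$ the primes divide $M$ independently, with probabilities $\pi_p=e^{\theta f(p)}/(p-1+e^{\theta f(p)})$. By \eqref{moments}, the variance of $S$ and the sum of the third absolute moments of its summands are both $O(\sigma^2)$.

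The variance is also at least $(1-o(1))\sigma^2$. Indeed, $\pi_p(1-\pi_p)\ge p^{-1}(1-1/p)$ unless $e^{\theta f(p)}>p-1$. By \eqref{moments}, for any fixed integer $p_0$ the exceptional primes above $p_0$ contribute $O(\sigma^2/p_0)$ to $\sigma^2$. The primes up to $p_0$ have $f(p)\ll_{p_0}\log\sigma$, and contribute $o(\sigma^2)$.

We can therefore choose $\theta\le2\Delta/\sigma$ so that $S$ has mean $t$ under $\PP_\theta$. By the Berry--Esseen theorem, $S$ is normal under $\PP_\theta$ up to an error $O(1/\sigma)$. Put $\Lambda=\EE\,e^{\theta(S-t)}$, and let $B$ be a large constant. Then, for every $v\ge0$,
\[ P\gg\Lambda\,\PP_\theta(t\le S\le t+B/\xi)\gg\frac\Lambda{\xi\sigma},\qquad\PP(t-v\le S<t)\ll\Lambda e^{\theta v}\,\frac{1+v}\sigma. \]
By \eqref{gp} this gives $0\le g_p-1\ll\xi e^{(2C+1)f(p)}$. Also $g_p=1$ when $f(p)=0$. Hence
\[ \delta^2\ll\frac{\xi^2}L\sum_{f(p)\ne0}e^{(4C+2)f(p)}\,\frac{\log p}p\ll\xi^2\Big(\frac1L\sum_{f(p)\ne0}\frac{\log p}p\Big)^{1/2}, \]
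by Cauchy--Schwarz and \eqref{moments}. In both cases of the corollary $\delta\to0$, and Theorem \ref{exact} applies. \qed

\section{Proof of Theorem \ref{two}}\label{twosided}

\subsection{The upper bound}
Write $\Pi=\Pi(x^{1+\eta})$. If $\Pi=0$ then $D=0$, and if $\Pi\gg1$ there is nothing to prove. So let $\Pi$ be positive and small. Put $N=\lceil40\log(1/\Pi)\rceil$ and $w=N^2$. Let $s_0$ be the least power of $4$ with $s_0\ge\max(\log w,\Pi^2L)$. Define regular integers as in Section \ref{regular}, with $\Pi$ in place of $P$. The irregular ones contribute $O(\Pi)$ to $D$.

Consider the regular $n\in H\cap[1,x]$ of level $s_0$. If $\Pi^2L>\log w$, they contribute $O(\Pi)$ by Lemma \ref{low}. Otherwise they contribute $O(\Pi\log w)$, by Lemmas \ref{height} and \ref{prefix}.

To the higher levels we apply Lemma \ref{block} with $A=1/4$, $R=64$ and $2^K=N$. Two primes of the same block satisfy $q\le p^{1+\eta}$. So every element of $\cN_s'$ lies in $H$ and is at most $x^{1+\eta}$, and the probability in the lemma is at most $\Pi$. Altogether $D\ll_\eta\Pi\log N$, as required.

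\subsection{The lower bound}
If $\Pi(x^{1-\eta})>0$ then $D\ge1/x$, so we may assume that $x^{\eta/2}\ge2$. List the elements of $H$ up to $x^{1-\eta}$ as $d_1,d_2,\dots$. Let $E_i$ be the event that $d_i$ is the first of them to divide $M$.

Given $d_i\mid M$, the quotient $M'=M/d_i$ has the same law as $M$. Both $E_i$ and $\{M'\le x^{\eta/2}\}$ are decreasing events in the exponents of $M'$. By Harris's inequality \cite{Har} they are positively correlated. Therefore
\[ \PP(M\le x/2\mid E_i)\ge\PP(M\le x^{\eta/2})\gg\eta. \]
Since $f\ge0$ is strongly additive, $H$ contains all multiples of its elements. Summing over $i$ thus gives $\sum_{a\in H,\ a\le x/2}1/a\gg\eta L\,\Pi(x^{1-\eta})$. Finally, by Chebyshev's bound,
\[ xLD\ge\sum_{n\in H,\ n\le x}\log n\ge\sum_{a\in H,\ a\le x/2}\ \sum_{p\le x/a}\log p\gg x\sum_{a\in H,\ a\le x/2}\frac1a. \]
Hence $D\gg\eta\,\Pi(x^{1-\eta})$. \qed

\end{document}
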